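\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\cN{\mathcal{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Martin boundary and nilpotent parabolic subgroups]{The Martin boundary of relatively hyperbolic groups with virtually nilpotent parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study random walks with superexponential moments on groups hyperbolic relative to virtually nilpotent subgroups, such as free products of nilpotent groups. We identify the minimal Martin boundary. We prove that the Martin boundary is minimal if and only if the compactification does not depend on the measure, if and only if the parabolic subgroups are virtually abelian. In that case it is the geometric boundary. We compute the full boundary for the discrete Heisenberg group and for Heisenberg cusps, and we find two simple random walks on one group whose Martin boundaries are not homeomorphic.
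\end{abstract}

\maketitle

\section{Introduction}
This article determines how far the geometric description of the Martin boundary of a free product of abelian groups survives when the factors become nilpotent and the jumps become unbounded. We work with relatively hyperbolic groups, always assumed finitely generated and non-elementary. By a parabolic subgroup we mean an infinite maximal one.

\subsection{Random walks on relatively hyperbolic groups}
A measure $\mu$ on a group is \emph{admissible} if its support generates the group as a semigroup. It has \emph{superexponential moments} if $\sum\mu(g)e^{t|g|}<\infty$ for all $t$, where $|g|$ is the word length.

On $\Z^d$, P.~Ney and F.~Spitzer \cite{NS} showed that the Martin boundary of a non-centered walk is a sphere of minimal points. On a nilpotent group, G.~Margulis \cite{Mar} showed that minimal harmonic functions are exponentials. The problem of describing the full boundary is raised in \cite{Dus}, and whether it is minimal is left open in \cite{DG}. The closest result we know is for the continuous Heisenberg group, where H.~Hueber and D.~M\"uller \cite{HM} found a disc.

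On a hyperbolic group, the Martin boundary is the Gromov boundary, by A.~Ancona \cite{Anc} for finite support and by S.~Gou\"ezel \cite{Gou} for superexponential moments.

After the work of W.~Woess \cite{W86} on adapted walks, M.~Dussaule \cite{Dus} proved that every finitely supported admissible walk on a free product of infinite virtually abelian groups has a minimal Martin boundary, equal to the $\mathrm{CAT}(0)$ boundary. This was extended to groups hyperbolic relative to virtually abelian subgroups in \cite{DGGP}, and up to the spectral radius for symmetric walks in \cite{DG}, still with finite support. For arbitrary parabolic subgroups and superexponential moments, I.~Gekhtman, V.~Gerasimov, L.~Potyagailo and W.~Yang \cite{GGPY} proved that the Martin boundary maps onto the Bowditch boundary, with one point over each conical point. What remains is to understand the fibres over parabolic points.

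Our main result is the following. The integer $b(P)$ and the geometric compactification are defined in Section~\ref{Sgeom}.

\begin{theorem}\label{T1}
Let $\Gamma$ be hyperbolic relative to virtually nilpotent subgroups, and let $\mu$ be an admissible probability measure on $\Gamma$ with superexponential moments. The minimal Martin boundary consists of one point over each conical point and a sphere of dimension $b(P)-1$ over the fixed point of each parabolic subgroup $P$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(a)] Every parabolic subgroup is virtually abelian.
\item[(b)] Every point of the Martin boundary of $\mu$ is minimal.
\item[(c)] All symmetric, finitely supported, admissible probability measures on $\Gamma$ have the same Martin compactification.
\end{enumerate}
When they hold, the Martin compactification of $\mu$ is the geometric one.
\end{theorem}

Thus the theorems of \cite{Dus,DGGP} hold for superexponential moments, and both of their conclusions fail as soon as one parabolic subgroup is virtually nilpotent but not virtually abelian. Exponential moments would not suffice: by \cite[Theorem~1.1]{Gou}, any given sequence going to infinity in $\Gamma$ fails to converge for some measure with an exponential moment.

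We also obtain results on nilpotent groups themselves. Let $R_\mu$ be the radius of convergence of $\sum r^n\mu^{*n}(e)$. The $r$-Martin boundary is the Martin boundary of $r\mu$. For a non-centered walk, the value $r=1$ is allowed below.

\begin{theorem}\label{T2}
Let $N$ be a finitely generated, torsion-free, non-abelian nilpotent group. Let $\mu$ be an admissible probability measure on $N$ with superexponential moments, and let $0<r<R_\mu$.
\begin{enumerate}
\item The $r$-Martin boundary is not minimal.
\item If $\mu$ is finitely supported, the $r$-Martin and $r'$-Martin compactifications differ for all small enough $r'>0$.
\item If $N$ is a lattice in the three-dimensional Heisenberg group, the $r$-Martin boundary is homeomorphic to the $\mathrm{CAT}(0)$ compactification $\Z^2\cup\mathbb S^1$ of $\Z^2$, and its minimal part is the circle.
\end{enumerate}
\end{theorem}

Part (1) answers the question of \cite{DG}. Part (2) says that these boundaries are never stable in the sense of M.~Picardello and W.~Woess (see \cite[\S28]{W00}); unstable examples were known for reflected walks \cite{IR}. On every nilpotent group, Theorem~\ref{generic} computes the Martin kernels outside a set of density zero in terms of a sub-Finsler metric.

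For the Heisenberg group, Theorem~\ref{heis} gives all the kernels and all the convergent sequences. Theorem~\ref{cusp} does the same over a virtually Heisenberg parabolic point. This determines the Martin compactification whenever the parabolic subgroups have Hirsch length at most $3$, for instance for all lattices in $\mathrm{PU}(2,1)$. It also shows that even the topological type of the boundary can vary.

\begin{theorem}\label{T3}
The free product $H_3(\Z)\star\Z^2$ has two finite symmetric generating sets whose simple random walks have non-homeomorphic Martin boundaries.
\end{theorem}

We do not obtain a list of all non-minimal points for nilpotent groups of larger dimension, and we prove nothing at the spectral radius.

Let us outline the proofs. We induce the walk on a nilpotent subgroup and control the induced measure by passing through a thick neighborhood of the subgroup, an idea from \cite{Dus,DGGP}. On the nilpotent group, symmetries of the set of paths take the place of local limit theorems. Cyclic permutations of the steps produce non-minimal points. An averaging argument shows that the compactification remembers the geodesics of the sub-Finsler metric, and these change with the measure. In the Heisenberg group, insertions and exchanges of steps show that a conditioned path keeps its initial velocity for a macroscopic time.

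\subsection{Markov chains and Martin boundary}
Let $\mu$ be a finite admissible measure, of any total mass, whose Green function $G(x,y)=\sum_{n\ge0}\mu^{*n}(x^{-1}y)$ is finite. The \emph{weight} of a path $x_0,\dots,x_n$ is $\prod\mu(x_{i-1}^{-1}x_i)$. Put $K(x,y)=G(x,y)/G(e,y)$. A sequence $(y_n)$ going to infinity converges in the Martin compactification when $K(\cdot,y_n)$ converges pointwise. Two measures have \emph{the same compactification} if they have the same convergent sequences.

A positive function $h$ is \emph{superharmonic} if $\sum_g\mu(g)h(xg)\le h(x)$ for all $x$, and \emph{harmonic} if equality holds. A harmonic function is \emph{minimal} if the harmonic functions below it are its multiples. Every harmonic function is an integral of minimal boundary kernels, and every minimal function with $h(e)=1$ is a boundary kernel \cite[\S24]{W00}. Superharmonic functions satisfy
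\begin{equation}\label{harnack}
h(xg)\le e^{C|g|}h(x),\qquad G(x,y)h(y)\le G(e,e)h(x),
\end{equation}
where $C$ depends only on $\mu$. The first is the Harnack inequality. Both apply to $G(\cdot,y)$, and also to $G(x,\cdot)$ for the reflected measure $\check\mu(g)=\mu(g^{-1})$. The letter $C$ denotes constants which may change from line to line.

\subsection{Geometric boundaries}\label{Sgeom}
Let $\Gamma\cup\partial_B\Gamma$ be the Bowditch compactification. Each point of $\partial_B\Gamma$ is either conical or the fixed point $p$ of a parabolic subgroup $P$. For such a $P$, choose a torsion-free nilpotent normal subgroup $N$ of finite index and an $N$-equivariant closest point projection $\pi:\Gamma\to N$. Let $b(P)$ be the rank of $N/[N,N]$.

Suppose that all parabolic subgroups are virtually abelian, so that $N=\Z^{b(P)}$. A sequence $(y_n)$ going to infinity converges in the \emph{geometric compactification} if it converges to a conical point, or if it converges to a parabolic point and $\pi y_n/\|\pi y_n\|$ converges. This is the $Z$-boundary of \cite{DGGP}. For a free product it is the $\mathrm{CAT}(0)$ compactification of \cite{Dus}.

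\medskip
Section~\ref{Snil} treats nilpotent groups and Section~\ref{Sheis} the Heisenberg group; together they prove Theorem~\ref{T2}. Section~\ref{Srel} transfers these results to relatively hyperbolic groups. Theorems~\ref{T1} and~\ref{T3} are proved in Section~\ref{Smin}.

\section{Sub-Markov chains on a nilpotent group}\label{Snil}
Let $N\neq\{e\}$ be a finitely generated torsion-free nilpotent group. Let $V=N/[N,N]\otimes\R$, with a Euclidean norm, and let $\bar g\in V$ be the image of $g\in N$. For $u\in V^*$ we write $u(g)=u(\bar g)$.

\subsection{Harmonic functions}
\begin{definition}
A measure $m$ on $N$ is \emph{tame} if it is admissible, has mass less than $1$, and there are $\varepsilon,C>0$ such that every superharmonic $h$ satisfies
\begin{equation}\label{tame}
\sum_g m(g)e^{\varepsilon|g|}h(xg)\le Ch(x),\qquad x\in N.
\end{equation}
\end{definition}

Fix a tame measure $m$. Put $f=G(e,\cdot)$ and
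\[
\lambda(u)=\sum_g m(g)e^{u(g)},\qquad D=\{\lambda\le1\},\qquad S=\{\lambda=1\}.
\]
The function $e^u$ is superharmonic exactly when $u\in D$. So $D$ is compact by \eqref{harnack} and Fatou's lemma, and $\lambda$ is analytic near $D$ by \eqref{tame}. Its Hessian is positive definite and $\lambda(0)<1$. Hence $D$ is a smooth strictly convex body with $0$ in its interior, $S=\partial D$, and $\nabla\lambda(u)\in V$ does not vanish on $S$.

For $w\in V$ put $|w|_D=\max_{u\in D}u(w)$. If $w\ne0$, the maximum is attained at a unique $u_w\in S$, characterized by $\nabla\lambda(u_w)\in\R_{>0}w$. The possibly asymmetric norm $|\cdot|_D$ satisfies the strict triangle inequality, except on positively proportional vectors. By \eqref{harnack},
\begin{equation}\label{upper}
f(x)\le f(e)e^{-|\bar x|_D}.
\end{equation}
For $u\in S$, the measure $m_u=e^um$ is a probability measure with mean $\nabla\lambda(u)$.

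The next lemma is essentially due to Margulis \cite{Mar}.

\begin{lem}\label{margulis}
Every harmonic $h$ with $h(e)=1$ equals $h_\nu=\int e^u\,d\nu(u)$ for a unique probability measure $\nu$ on $S$. It is minimal if and only if $\nu$ is a Dirac mass. All boundary kernels are of this form.
\end{lem}

\begin{proof}
By \eqref{harnack} and \eqref{tame}, the normalized harmonic functions form a compact convex set containing the boundary kernels. Let $h$ be an extreme point. If $z$ is central, then $h(z\,\cdot)$ is harmonic and at most $Ch$, so it equals $\chi(z)h$ for a character $\chi$ of the center. Suppose that $N$ has step $s\ge2$ and that $z$ is in the last nontrivial term of the lower central series. Then $|z^n|=o(|n|)$, so $\chi(z)=1$ by Harnack. Thus $h$ descends to a minimal function on a quotient of smaller step. By induction $h=e^u$, and $u\in S$. Existence of $\nu$ follows from Choquet's theorem. Uniqueness holds because the functions $u\mapsto e^{u(g)}$ span a dense subalgebra of $C(S)$.
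\end{proof}

We therefore view the Martin boundary as a closed set of probability measures on $S$, and $S$ itself as the minimal boundary.

For $y\in N$, let $\PP_y$ be the probability measure on the words $(s_1,\dots,s_\zeta)$ with product $y$ which gives mass $\prod m(s_t)/f(y)$ to each word. Put $s_t=e$ for $t>\zeta$, and $X_t=s_1\cdots s_t$. Then
\begin{equation}\label{bridge}
\PP_y(\zeta\ge t,\ s_1=g_1,\dots,s_t=g_t)=m(g_1)\cdots m(g_t)K(g_1\cdots g_t,y).
\end{equation}
By \eqref{harnack}, this gives $\PP_y(\zeta\ge t)\le\lambda(0)^te^{C|y|}$. Using also \eqref{tame}, we find $A$ and $C$ such that
\begin{equation}\label{tails}
\mathbb E_y\,e^{\varepsilon|s_t|}\le C\ \text{ for all }t,y,\qquad \PP_y(\zeta>A|y|)\to0\ \text{ as }y\to\infty.
\end{equation}

\begin{prop}\label{nonmin}
If $N$ is not abelian, its Martin boundary is not minimal.
\end{prop}

\begin{proof}
Take a central $z\ne e$ with $\bar z=0$. Cyclic permutations of the letters preserve $\PP_{z^n}$. Given $\zeta$, the vectors $\bar s_1,\dots,\bar s_\zeta$ thus have the same law, and their sum is $0$. Hence
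\[
0=\mathbb E_{z^n}\bar s_1=\sum_g m(g)K(g,z^n)\bar g.
\]
By \eqref{tame}, any limit point $\nu$ of $(z^n)$ satisfies $\int\nabla\lambda\,d\nu=0$. So $\nu$ is not a Dirac mass.
\end{proof}

\subsection{Asymptotics of the Green function}
We recall the asymptotic cone of $N$ \cite{Pan83,Bre}. Embed $N$ in its Mal'cev completion, identified with the Lie algebra $V_1\oplus\dots\oplus V_s$. Here $V_1=V$, and $V_i\oplus\dots\oplus V_s$ is the $i$th term of the lower central series. Let $\Delta_t$ act on $V_i$ by $t^i$. The $V_i$-component of $xy$ is a polynomial of weighted degree at most $i$. Keeping only the terms of degree $i$ defines the law
\[
x*y=\lim_{t\to\infty}\Delta_{1/t}(\Delta_tx\cdot\Delta_ty)
\]
of a Carnot group $\cN$. The limit is locally uniform.

Let $\ell(y)$ be the least $|\cdot|_D$-length of a horizontal curve from $e$ to $y$ in $\cN$. Curves attaining it exist and are called \emph{geodesics}. The function $\ell$ is continuous, subadditive and homogeneous under dilations. It is comparable to $\max\|y_i\|^{1/i}$, and on $N$ to the word length. Also $\ell(y)\ge|\bar y|_D$, with equality for $y\in V$.

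The following is a version of Pansu's theorem \cite{Pan83} for the Green function.

\begin{prop}\label{shape}
If $R_n\to\infty$ and $\Delta_{1/R_n}y_n\to y\in\cN$, then $R_n^{-1}\log f(y_n)\to-\ell(y)$.
\end{prop}

\begin{proof}
The case $y=e$ follows from Harnack, so assume $y\neq e$. We may pass to subsequences. If $\ell(x_i)\le\eta\le1$ and $\sum\ell(x_i)\le B$, then
\begin{equation}\label{polygon}
\|x_1*\dots*x_k-\bar x_1*\dots*\bar x_k\|\le C_B\,\eta.
\end{equation}
Indeed $\|x_i-\bar x_i\|\le C\ell(x_i)^2$, and one can replace the factors one at a time, all partial products staying in a fixed compact set.

\emph{Lower bound.} Let $w\in V\setminus\{0\}$ and $u=u_w$. Run the $m_u$-walk for $\lfloor R_n\|w\|/\|\nabla\lambda(u)\|\rfloor$ steps. By the law of large numbers and polynomial growth, it has a position $g_n$ of probability $e^{-o(R_n)}$ with $\bar g_n=R_nw+o(R_n)$ and $|g_n|\le CR_n\|w\|$. Then $f(g_n)\ge e^{-R_n|w|_D-o(R_n)}$. For $w=0$ take $g_n=e$.

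Cut a geodesic to $y$ into $k$ pieces of equal length, with increments $x_i$. Choose $g_{i,n}$ as above for $w=\bar x_i$. We may assume $\Delta_{1/R_n}g_{i,n}\to x_i'$, so that $\bar x_i'=\bar x_i$ and $\ell(x_i')\le C/k$. By \eqref{polygon}, $x_1'*\dots*x_k'$ is within $C/k$ of $y$. Hence $\limsup_n|(g_{1,n}\cdots g_{k,n})^{-1}y_n|/R_n$ tends to $0$ as $k\to\infty$. Since $\sum|\bar x_i|_D\le\ell(y)$, the inequalities \eqref{harnack} give $\liminf R_n^{-1}\log f(y_n)\ge-\ell(y)$.

\emph{Upper bound.} By \eqref{tails} there is $B$ such that, for each $\eta>0$ and large $n$, we have $\sum|s_t|\le BR_n$ and $\max|s_t|\le\eta R_n$ with $\PP_{y_n}$-probability at least $1/2$. Such a word splits into $k=\lceil B/\eta\rceil+1$ subwords, possibly empty, whose products satisfy $|g_i|\le2\eta R_n$ and $\sum|g_i|\le BR_n$. There are polynomially many such tuples $(g_i)$. By \eqref{upper}, one of them satisfies
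\[
f(y_n)\le e^{o(R_n)}\prod f(g_i)\le\exp\Big(o(R_n)-\sum|\bar g_i|_D\Big).
\]
Let $x_i$ be a limit of $\Delta_{1/R_n}g_i$. Then $x_1*\dots*x_k=y$ and $\sum|\bar x_i|_D\ge\ell(\bar x_1*\dots*\bar x_k)$. By \eqref{polygon}, the last quantity tends to $\ell(y)$ as $\eta\to0$.
\end{proof}

\subsection{Convergence of Martin kernels}
By Pansu's differentiability theorem \cite{Pan89}, applied to the Lipschitz function $y\mapsto\ell(y^{-1})$, for almost every $y\in\cN$ there is $U(y)\in V^*$ with
\begin{equation}\label{pansu}
\ell(x^{-1}*y)=\ell(y)-U(y)(\bar x)+o(\ell(x)),\qquad x\to e.
\end{equation}
Subadditivity gives $U(y)\in D$. Letting $x$ run along a geodesic to $y$ gives $U(y)(\bar x)\ge(1-o(1))|\bar x|_D$, so $U(y)\in S$.

Let $\kappa=\sum i\dim V_i$. The measures $R^{-\kappa}\sum_{g\in N}\delta_{\Delta_{1/R}g}$ converge vaguely to a Haar measure $dy$ on $\cN$. Denote by $\widehat N$ the Martin compactification.

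\begin{theorem}\label{generic}
For every continuous compactly supported $\varphi$ on $\cN\times\widehat N$,
\[
R^{-\kappa}\sum_{g\in N}\varphi(\Delta_{1/R}g,g)\underset{R\to\infty}{\longrightarrow}\int\varphi(y,U(y))\,dy.
\]
\end{theorem}

\begin{proof}
Any limit point of the measures on the left has the form $dy\,M_y(d\nu)$, where $M_y$ is a probability measure on the Martin boundary. Fix $x\in N$ and $\psi\in C_c^\infty(\cN)$. Since $K(x,g)=f(x^{-1}g)/f(g)$, a change of variables gives
\[
\sum_g\psi(\Delta_{1/R}g)\log K(x,g)=\sum_g\big[\psi(\Delta_{1/R}(xg))-\psi(\Delta_{1/R}g)\big]\log f(g).
\]
Let $Z$ be the generator of the flow $y\mapsto(t\bar x)*y$. The polynomial form of the group law gives $\Delta_{1/R}(x\cdot\Delta_Ry)=y+R^{-1}Z(y)+O(R^{-2})$, locally uniformly. So by Proposition~\ref{shape}, the right side divided by $R^\kappa$ tends to $-\int\ell\,Z\psi\,dy$. The flow preserves $dy$ and $\ell$ is Lipschitz along it. By \eqref{pansu}, this limit equals $\int\psi(y)U(y)(\bar x)\,dy$. Therefore, for almost every $y$ and all $x\in N$,
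\[
U(y)(\bar x)=\int\log h_\nu(x)\,M_y(d\nu)\ge\iint u(\bar x)\,\nu(du)\,M_y(d\nu),
\]
by Jensen's inequality. Applying this to $x$ and $x^{-1}$, we see that $U(y)$ is the barycenter of $\int\nu\,M_y(d\nu)$. As $U(y)$ is an extreme point of $D$, we get $\nu=\delta_{U(y)}$ for $M_y$-almost every $\nu$.
\end{proof}

\subsection{Dependence on the measure}
\begin{prop}\label{rigid}
If two tame measures $m,m'$ have the same compactification, then every geodesic for $D$ is a geodesic for $D'$.
\end{prop}

\begin{proof}
Let $\Phi$ be the homeomorphism between the compactifications which extends the identity. By Theorem~\ref{generic}, $U'=\Phi\circ U$ almost everywhere.

Let $\gamma:[0,1]\to\cN$ be a $D$-geodesic from $e$ to $y\ne e$, with velocity $w(t)\in V$ of constant norm. By Fubini's theorem there are $y_n\to y$ such that, for almost every $t$, the point $q_n(t)=\gamma(t)^{-1}*y_n$ satisfies $U'=\Phi\circ U$ as well as \eqref{pansu} for both $\ell$ and $\ell'$. Differentiating the Lipschitz function $\ell(q_n(t))$ gives
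\begin{equation}\label{calib}
\ell(y_n)-\ell(y^{-1}*y_n)=\int_0^1U(q_n(t))(w(t))\,dt,
\end{equation}
and the same holds for $\ell'$ and $U'$. The left side tends to $\int|w(t)|_D\,dt$, and the integrand is at most $|w(t)|_D$. So, along a subsequence, $U(q_n(t))\to u_{w(t)}$ for almost every $t$.

Apply this first to $\gamma(t)=tw$, which is a geodesic for both norms. We obtain $\Phi(u_w)=u'_w$ for all $w\neq0$. For general $\gamma$, it follows that $U'(q_n(t))\to u'_{w(t)}$. Then \eqref{calib} for $\ell'$ yields $\ell'(y)=\int|w(t)|_{D'}\,dt$.
\end{proof}

The next lemma and its proof come from E.~Hakavuori and E.~Le Donne \cite{HL}. We include the argument because our norm need not be symmetric or Euclidean.

\begin{lem}\label{corner}
If $v_1,v_2\in V$ are linearly independent, the broken line from $e$ through $v_1$ to $v_1*v_2$ is not a geodesic.
\end{lem}

\begin{proof}
Replace $\cN$ by the Carnot subgroup generated by $v_1,v_2$, and argue by induction on its step $s$. For $s=1$, use the strict triangle inequality. For $s\ge2$, lift a shorter curve from $\cN/V_s$. It saves a length $c_0>0$ and ends at $v_1*v_2*z$ with $z\in V_s$. Dilate it by a small $\eta$ and substitute it for the part of the broken line between $(1-\eta)v_1$ and $v_1*\eta v_2$. This saves $c_0\eta$ and multiplies the endpoint by the central element $\eta^sz$.

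Write $z=[v_1,w_1]+[v_2,w_2]$ with $w_i\in V_{s-1}$, and put $W_i=\eta^sw_i/(1-\eta)$. Then
\[
W_i*(1-\eta)v_i*(-W_i)=(1-\eta)v_i*(-\eta^s[v_i,w_i]).
\]
Inserting geodesics with increments $W_i$ and $-W_i$ before and after the two remaining segments therefore restores the endpoint. The cost is $O(\eta^{s/(s-1)})=o(\eta)$.
\end{proof}

\begin{prop}\label{polytope}
Let $N$ be non-abelian and let $m,m_1,m_2,\dots$ be tame. Suppose that for some $t_k>0$ the bodies $t_kD_k$ converge to a polytope $Q$ with $0$ in its interior. Then $m$ and $m_k$ have different compactifications for large $k$.
\end{prop}

\begin{proof}
The unit ball of $|\cdot|_Q$ is a polytope. Any vertex and its neighbors span $V$, and $[V,V]\ne0$ in the Lie algebra of $\cN$. So some edge has endpoints $v_1,v_2$ with $[v_1,v_2]\neq0$.

Let $\gamma$ be a $D$-geodesic to $v_1*v_2$. If the statement fails, Proposition~\ref{rigid} makes $\gamma$ a $D_k$-geodesic for infinitely many $k$. In the limit, its $Q$-length is at most $|v_1|_Q+|v_2|_Q=2$. There is a linear form which is at most $|\cdot|_Q$, with equality exactly on the cone spanned by $v_1,v_2$. Its integral along $\gamma$ is $2$. Hence $\bar\gamma=\alpha v_1+\beta v_2$, where $\alpha$ and $\beta$ are nondecreasing from $0$ to $1$. The $V_2$-component of the endpoint gives $\int\alpha\,d\beta-\beta\,d\alpha=1$, that is, $\int\beta\,d\alpha=0$. So $\gamma$ is the broken line, contrary to Lemma~\ref{corner}.
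\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(1) and (2)]
By Harnack, any admissible measure with superexponential moments satisfies \eqref{tame}. Let $u_0$ minimize $\hat\mu(u)=\sum\mu(g)e^{u(g)}$. For $r<R_\mu$, the boundary kernels of $r\mu$ are harmonic. The proof of Lemma~\ref{margulis} does not use the total mass, so $r\hat\mu(u)=1$ for some $u$. As this holds for all $r<R_\mu$, we have $r\hat\mu(u_0)<1$. Thus $re^{u_0}\mu$ is tame. Its Martin kernels are those of $r\mu$ multiplied by $e^{-u_0}$, and (1) follows from Proposition~\ref{nonmin}.

If $\mu$ is finitely supported, the body associated with $r'e^{u_0}\mu$, divided by $\log(1/r')$, converges as $r'\to0$ to the polytope $\{u:u(g)\le1\text{ for all }g\in\operatorname{supp}\mu\}$. Proposition~\ref{polytope} gives (2).
\end{proof}

\section{Sub-Markov chains on the Heisenberg group}\label{Sheis}
Now $N$ is a lattice in the Heisenberg group $\cN=V\times\R$, where $\dim V=2$ and
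\[
(v,z)(v',z')=(v+v',z+z'+\tfrac12\omega(v,v')).
\]
We normalize the area form $\omega$ so that $c=(0,1)$ generates the center of $N$. Then $\omega$ is integer valued on the image $\Lambda\simeq\Z^2$ of $N$ in $V$, and $gg'=g'g\,c^{\omega(g,g')}$. The measure $m$ is still tame.

We use H.~Busemann's solution of the isoperimetric problem \cite{Bus} (see also \cite{Ber,Lok}). If $v\neq0$, there is exactly one geodesic from $e$ to $(v,z)$. Its projection to $V$ is a segment if $z=0$. Otherwise it is a proper arc of a homothetic copy of $S$ turned through a right angle. Symmetry of the norm is not needed here: one completes the arc to the closed curve and uses the equality case of the anisotropic isoperimetric inequality.

For a unit vector $\theta$ and $t\in\R$, put $U(\theta,t)=u_w$, where $w$ is the initial direction of the geodesic to $(\theta,t)$. Put $U(\theta,\pm\infty)=u_{-\theta}$. Let $\sigma$ be the probability measure on the curve $S$ proportional to arc length divided by $\|\nabla\lambda\|$. For $v\in\Lambda$, let $\sigma_v$ be the probability measure proportional to $e^{-u(v)}\sigma(du)$.

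\begin{theorem}\label{heis}
Let $y_n=(v_n,z_n)\in N$ go to infinity.
\begin{enumerate}
\item If $v_n=v$ is constant, then $y_n$ converges to $\sigma_v$.
\item If $\|v_n\|\to\infty$, $v_n/\|v_n\|\to\theta$ and $z_n/\|v_n\|^2\to t\in[-\infty,\infty]$, then $y_n$ converges to the minimal point $U(\theta,t)$.
\end{enumerate}
\end{theorem}

Every sequence going to infinity has a subsequence of one of these types. The measures $\sigma_v$ are distinct and are not Dirac masses. They converge to $\delta_{u_{-\theta}}$ when $v$ goes to infinity in the direction $\theta$. So Theorem~\ref{heis} implies Theorem~\ref{T2}(3).

\subsection{The central direction}
\begin{proof}[Proof of Theorem~\ref{heis}(1)]
Fix $a\in N$. Since $m*f=f*m$, for every $k\in\Z$ we have
\[
\sum_gm(g)\big[f(g^{-1}ac^k)-f(g^{-1}ac^{k-\omega(a,g)})\big]=0.
\]
The function $f$ is summable, so we can sum over $k\ge j$, and the sum telescopes. Dividing by $f(c^j)$, we get
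\[
\sum_gm(g)\operatorname{sgn}\omega(a,g)\sum_{i\in I(g)}K(a^{-1}gc^{-i},c^j)=0.
\]
Here $I(g)$ is a set of $|\omega(a,g)|$ integers of absolute value at most $|\omega(a,g)|$, independent of $j$. Since $|c^i|\le C\sqrt{|i|}$, Harnack and \eqref{tame} show that the series converges uniformly in $j$. Hence any limit point $\nu$ of $c^j$ as $|j|\to\infty$ satisfies
\[
\int e^{-u(a)}\,\omega(\bar a,\nabla\lambda(u))\,d\nu(u)=0.
\]

Consider the vector field $Y\varphi=\omega(\nabla\varphi,\nabla\lambda)$. It is tangent to $S$ and its norm is proportional to $\|\nabla\lambda\|$. We have shown that $\int Y\varphi\,d\nu=0$ for the functions $\varphi(u)=e^{-u(a)}$, whose span is dense in $C^1(S)$. So $\nu$ is invariant under the flow of $Y$, which forces $\nu=\sigma$. Finally, $K(x,ac^j)=K(a^{-1}x,c^j)/K(a^{-1},c^j)$, so $ac^j$ converges to $\sigma_{\bar a}$.
\end{proof}

\subsection{Two lemmas on conditioned paths}
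The first lemma is a Harnack inequality along the center, at a scale far beyond \eqref{harnack}.

\begin{lem}\label{central}
There are $\alpha_0,C_0>0$ such that $f(y)\le C_0f(yc^j)$ whenever $|j|\le\alpha_0|y|$.
\end{lem}

\begin{proof}
We may assume that $R=|y|$ is large. By \eqref{tails} we can choose $B$, and then $L$ for any given $\eta>0$, so that with $\PP_y$-probability at least $1/2$,
\[
\zeta\le AR,\qquad\sum|s_t|\le BR,\qquad\sum|s_t|1_{|s_t|>L}\le\eta R.
\]
Take such a word and put $M=\max\|\bar X_t\|$. The last coordinate of $y$ has absolute value at most $C\sum|s_t|^2+CM\sum|s_t|$. Hence
\[
R^2\le C(M^2+LBR+\eta^2R^2+BRM).
\]
For small $\eta$ and large $R$, this gives $M\ge c_1R$, with $c_1>0$ independent of $\eta$.

Let $a_1,a_2\in N$ project to a basis of $\Lambda$. For $i=1$ or $i=2$, the values $\omega(a_i,X_t)$ span an interval of length at least $c_2R$. Call an integer of this interval \emph{covered} if it is within $CL$ of one of these values. At most $C\eta R$ integers of the interval are not covered. Fix $\eta$ with $C\eta\le c_2/8$, and put $\alpha_0=c_2/4$. Then there are at least $c_2R/2$ integers $k$ such that $k$ and $k+|j|$ are both covered.

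For $a\in\{a_1^{\pm1},a_2^{\pm1}\}$, call the pair $(t,a)$ \emph{good} if
\begin{equation}\label{good}
|\omega(a,X_t^{-1}X_\tau)-j|\le2CL\quad\text{for some }\tau\in[t,\zeta].
\end{equation}
Each $k$ above gives a good pair, where $t$ is the earlier of the two times covering $k$ and $k+|j|$. A given $t$ arises from at most $4CL+2$ values of $k$. So there are at least $c_3R$ good pairs among at most $4(AR+1)$. Therefore some fixed pair $(t,a)$ is good with probability at least $c_4>0$.

Let $\mathcal W$ be the set of words $(g_1,\dots,g_\tau)$ for which the inequality in \eqref{good} first holds at time $\tau$. No word of $\mathcal W$ is a proper prefix of another. For such a word put $x=g_1\cdots g_t$, $x'=g_{t+1}\cdots g_\tau$ and $W=\prod m(g_i)$. By \eqref{bridge},
\[
\sum_{\mathcal W}W\,G(xx',y)\ge c_4f(y).
\]
Let $h=G(\cdot,yc^j)$. Use superharmonicity for $t$ steps, then $h(x)\ge c_5h(xa)$, then superharmonicity up to time $\tau$. This gives
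\[
f(yc^j)=h(e)\ge c_5\sum_{\mathcal W}W\,h(xax').
\]
Now $xax'=xx'c^j\cdot ac^i$ with $|i|\le2CL$. By Harnack, $h(xax')\ge c_6h(xx'c^j)=c_6G(xx',y)$, and the lemma follows.
\end{proof}

\begin{lem}\label{persist}
Let $y_n$ converge to a boundary point $\nu$, let $u\in\operatorname{supp}\nu$ and let $\eta>0$. There are $\alpha,B>0$ with the following property. For all integers $T_n\to\infty$ with $T_n\le\alpha|y_n|$, there are $x_n\in N$ such that, for large $n$,
\[
|x_n|\le BT_n,\qquad\|\bar x_n/T_n-\nabla\lambda(u)\|\le\eta,\qquad f(x_n)f(x_n^{-1}y_n)\ge e^{-o(T_n)}f(y_n).
\]
\end{lem}

\begin{proof}
Write $\PP=\PP_{y_n}$ and $T=T_n$. For fixed $k$, by \eqref{bridge}, the law of the first $k$ letters converges to $\int m_{u'}^{\otimes k}\,d\nu(u')$. By the law of large numbers there is $p>0$ such that, for every large $k$,
\[
\liminf_n\PP\big(\|\bar X_k/k-\nabla\lambda(u)\|<\eta/2\big)\ge4p.
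\]
Let $\mathcal G$ be the event that $\sum_{t\le k}|s_t|\le Bk$ and $\sum_{t\le T}|s_t|\le BT$. By \eqref{tails} we can fix $B$, independent of $k$, with $\PP(\mathcal G^c)\le p$. If $\alpha\le1/(2B)$, then $\zeta>T$ and $|X_T^{-1}y_n|\ge|y_n|/2$ on $\mathcal G$.

For a word $s$ of length $T$, let $P(s)$ be the probability \eqref{bridge}. For a $k$-element set $I\subset\{1,\dots,T\}$, let $s^I$ be obtained by moving the first $k$ letters to the positions in $I$, keeping the order within each of the two groups of letters. If $s\in\mathcal G$, this multiplies the product by $c^i$ with $|i|\le CB^2kT$. So if $CB^2k\alpha\le\alpha_0/2$, Lemma~\ref{central} gives $P(s)\le C_0P(s^I)$. Since $s\mapsto s^I$ is injective,
\[
\PP\Big(\mathcal G,\ \Big\|\frac{\bar X_k}k-\frac{\bar X_T}T\Big\|\ge\frac\eta2\Big)\le C_0\,\PP\Big(\Big\|\frac1k\sum_{t\in I}\bar s_t-\frac{\bar X_T}T\Big\|\ge\frac\eta2\Big).
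\]
Average over $I$. The mean of a sample of size $k$ drawn without replacement has variance at most $(kT)^{-1}\sum_{t\le T}\|\bar s_t\|^2$. By \eqref{tails} and Chebyshev's inequality, the left side is thus at most $C/(k\eta^2)$. Choose $k$ so that this is at most $p$, and then choose $\alpha$.

For large $n$, with probability at least $p$, the event $\mathcal G$ holds and $\|\bar X_T/T-\nabla\lambda(u)\|\le\eta$. By polynomial growth, one such value $x_n$ of $X_T$ has probability $e^{-o(T)}$. By \eqref{bridge}, this probability is at most $f(x_n)f(x_n^{-1}y_n)/f(y_n)$.
\end{proof}

\subsection{Convergence to minimal points}
\begin{proof}[Proof of Theorem~\ref{heis}(2)]
We may assume that $y_n$ converges to some $\nu$. Let $u\in\operatorname{supp}\nu$. We must show that $u=U(\theta,t)$.

Suppose first that $t$ is finite, and put $R_n=\|v_n\|$ and $y=(\theta,t)$. Fix a small $\eta$. Apply Lemma~\ref{persist} with $T_n=\lfloor\beta R_n\rfloor$, where $\beta$ is small. Let $x$ be a limit point of $\Delta_{1/R_n}x_n$. By Proposition~\ref{shape}, $\ell(x)+\ell(x^{-1}y)\le\ell(y)$, so $x$ lies on the unique geodesic to $y$. Moreover $\ell(x)\le CB\beta$ and $\|\bar x/\beta-\nabla\lambda(u)\|\le\eta$. Let $\beta\to0$ and then $\eta\to0$. We find that $\nabla\lambda(u)$ points in the initial direction of this geodesic, as required.

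Suppose now that $t=\pm\infty$, and put $T_n=\lfloor\|v_n\|\rfloor$. Write $y_n=a_nc^{j_n}$, where the last coordinate of $a_n$ is bounded. Then $|a_n|=O(T_n)$ and $T_n=o(|c^{j_n}|)$. Put $h_n=K(\cdot,c^{j_n})$.

Let $x,x'$ have length $O(T_n)$ and satisfy $\bar x=\bar x'$. Then $x'=xc^i$ with $i=O(T_n^2)$. Applying Lemma~\ref{central} at most $O(1+T_n^2/|c^{j_n}|)$ times, we get
\begin{equation}\label{flat}
h_n(x')=e^{o(T_n)}h_n(x).
\end{equation}
Choose $x'$ with bounded last coordinate. Then $f(x')=e^{-|\bar x|_D+o(T_n)}$ by Proposition~\ref{shape}, and $f(x')h_n(x')\le f(e)$ by \eqref{harnack}. Thus
\begin{equation}\label{hup}
\log h_n(x)\le|\bar x|_D+o(T_n)\qquad\text{when }|x|=O(T_n).
\end{equation}

By part (1), $c^{j_n}$ converges to $\sigma$, which has full support. Apply Lemma~\ref{persist} to this sequence, at the point $u_{-\theta}$, with the times $\lfloor T_n/\|\nabla\lambda(u_{-\theta})\|\rfloor$. Together with \eqref{upper}, it gives $x_n$ of length $O(T_n)$ with
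\[
\|\bar x_n+v_n\|\le C\eta T_n,\qquad\log h_n(x_n)\ge|\bar x_n|_D-o(T_n).
\]
Multiplying $x_n$ on the right by an element of length at most $C\eta T_n$ makes its image equal to $-v_n$. As $\eta$ is arbitrary, Harnack and \eqref{flat} give
\begin{equation}\label{hlow}
\log h_n(a_n^{-1})\ge|-v_n|_D-o(T_n).
\end{equation}

Finally apply Lemma~\ref{persist} to $y_n$, $u$ and $T_n$. Its last inequality reads
\[
f(x_n)h_n(a_n^{-1}x_n)\ge e^{-o(T_n)}h_n(a_n^{-1}).
\]
By \eqref{upper}, \eqref{hup} and \eqref{hlow}, we get $|\bar x_n-v_n|_D\ge|\bar x_n|_D+|-v_n|_D-o(T_n)$. Divide by $T_n$, let $n\to\infty$ and then $\eta\to0$. We obtain
\[
|\nabla\lambda(u)-\theta|_D\ge|\nabla\lambda(u)|_D+|-\theta|_D.
\]
So $\nabla\lambda(u)$ is a positive multiple of $-\theta$, that is, $u=u_{-\theta}$.
\end{proof}

\section{Random walks in relatively hyperbolic groups}\label{Srel}
Let $\Gamma$ and $\mu$ be as in Theorem~\ref{T1}, and let $d$ be a word metric. We use the following result of \cite[Theorems~1.1 and~1.3]{GGPY}, transferred from the Floyd to the Bowditch compactification by Gerasimov's map \cite{Ger}.

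\begin{theorem}\label{ggpy}
The identity of $\Gamma$ extends to a continuous map from the Martin compactification onto $\Gamma\cup\partial_B\Gamma$, with one point over each conical point. If $A_1,A_2$ are disjoint closed subsets of $\Gamma\cup\partial_B\Gamma$, there is $C$ such that $G(x,y)\le CG(x,e)G(e,y)$ for all $x\in A_1\cap\Gamma$ and $y\in A_2\cap\Gamma$.
\end{theorem}

Fix $p,P,N,\pi$ as in Section~\ref{Sgeom}. The subgroup $N$ is undistorted, and the following standard facts hold for all large $L$ (see \cite[Section~2]{Sis} and \cite{GP}).
\begin{enumerate}
\item[(P1)] If $d(\pi x,\pi y)\ge L$, then $d(x,y)\ge d(x,N)+d(\pi x,\pi y)+d(y,N)-L$. In particular, $d(\pi x,\pi y)\le d(x,y)+L$ for all $x,y$.
\item[(P2)] If $x\notin P$, then $\pi(xP)$ has diameter at most $L$.
\item[(P3)] A sequence $y_n$ converges to $p$ if and only if $\pi y_n$ goes to infinity.
\end{enumerate}
By (P3), the sets $\pi^{-1}(e)$ and $\{y:d(e,\pi y)\ge L\}$ have disjoint closures for large $L$. So we can fix $L$ such that, in addition,
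\begin{equation}\label{ancona}
G(x,y)\le CG(x,g)G(g,y)\qquad\text{if }d(\pi x,\pi y)\ge L\text{ and }g\in\{\pi x,\pi y\}.
\end{equation}

Since $\Gamma$ is non-amenable, convolution by $\mu$ has spectral radius less than $1$ on $\ell^2(\Gamma)$ \cite{Day}. Hence the Green functions of all measures close enough to $\mu$ in $\ell^1$ are uniformly bounded operators on $\ell^2(\Gamma)$.

\subsection{First entrance in a parabolic subgroup}
For $x\in\Gamma$ and $g\in N$, let $F(x,g)$ be the total weight of the paths of positive length from $x$ to $g$ with no interior point in $N$.

\begin{prop}\label{key}
There are $\varepsilon,C>0$ such that for all $x\in\Gamma$ and all superharmonic functions $H$ on $\Gamma$,
\[
\sum_{g\in N}F(x,g)e^{\varepsilon d(\pi x,g)}H(g)\le CG(x,\pi x)H(\pi x).
\]
\end{prop}

\begin{proof}
Put $M=C+2$, where $C$ is the Harnack constant of $\mu$. Let $E=\{x:d(x,N)\le\eta\}$, with $\eta\ge1$ to be chosen. Define $F_E(x,w)$ for $w\in E$ as $F$ was defined, with $E$ in place of $N$.

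\emph{Step 1: paths outside $E$.} If $d(x,y)\le\eta$ and one of $x,y$ is outside $E$, then $d(\pi x,\pi y)<L$ by (P1). Take a path $x_0,\dots,x_n$ with no interior point in $E$. Remove the jumps longer than $\eta/2$. Cut each remaining run of jumps into blocks of total length at most $\eta$, all but the last being longer than $\eta/2$. A block has an endpoint outside $E$ unless it is the whole path. Therefore
\[
d(\pi x_0,\pi x_n)\le\eta+L+\sum_ik_\eta(d(x_{i-1},x_i)),\qquad k_\eta(l)=\frac{2Ll}\eta+(l+2L)1_{l>\eta/2}.
\]
By dominated convergence, $\mu'(s)=\mu(s)e^{Mk_\eta(|s|)}$ tends to $\mu$ in $\ell^1$ as $\eta\to\infty$. Fix $\eta$ so that the Green function $G'$ of $\mu'$ is bounded on $\ell^2$. The paths from $x'$ to $w$ with no interior point in $E$ then have total weight at most $Ce^{-Md(\pi x',\pi w)}G'(x',w)$.

\emph{Step 2: entrance in $E$.} We claim that
\begin{equation}\label{FE}
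F_E(x,w)\le Ce^{-Md(\pi x,\pi w)}G(x,\pi x).
\end{equation}
If $d(\pi x,\pi w)<L$, this follows from Harnack. Otherwise, cut each path at its last point $x''$ with $d(\pi x,\pi x'')<L$, and let $x'=x''s$ be the next point. By Harnack and \eqref{ancona},
\[
G(x,x'')\le Ce^{C|s|}G(x,\pi x)G(\pi x,x').
\]
Also $d(\pi x,\pi w)\le2L+|s|+d(\pi x',\pi w)$. With Step 1, this gives
\[
F_E(x,w)\le Ce^{-Md(\pi x,\pi w)}G(x,\pi x)\sum_s\mu(s)e^{(C+M)|s|}\sum_{x'}G(\pi x,x')G'(x',w).
\]
The sum over $s$ is finite, and the sum over $x'$ is bounded by the Cauchy--Schwarz inequality. This proves \eqref{FE}. By the choice of $M$ and the polynomial growth of $N$,
\begin{equation}\label{FEH}
\sum_{w\in E}F_E(x,w)e^{d(\pi x,\pi w)}H(w)\le CG(x,\pi x)H(\pi x).
\end{equation}

\emph{Step 3: from $E$ to $N$.} Consider the sub-Markov chain $(W_n)$ on $E$ with kernel $F_E(w,w')H(w')/H(w)$. Let $\tau\ge1$ be its first time in $N$. There are finitely many $N$-orbits in $E$. So by Harnack, from any point, the chain reaches $N$ in a bounded number of steps with probability bounded below. Hence $\PP(\tau=n)\le C\beta^n$ with $\beta<1$.

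For $x\in E$, the right side of \eqref{FEH} is at most $CH(x)$. So the expectation of $e^{d(\pi W_0,\pi W_n)}$ on the event of survival up to time $n$ is at most $C_1^n$. None of these constants depends on $H$. For small $\varepsilon$ and $w\in E$, H\"older's inequality gives
\[
\sum_{g\in N}F(w,g)e^{\varepsilon d(\pi w,g)}H(g)\le H(w)\sum_nC_1^{\varepsilon n}(C\beta^n)^{1-\varepsilon}\le CH(w).
\]
We conclude by \eqref{FEH}, since $F(x,g)=F_E(x,g)+\sum_{w\in E\setminus N}F_E(x,w)F(w,g)$.
\end{proof}

Let $m=F(e,\cdot)$. This is an admissible measure on $N$ whose Green function is the restriction of $G$. That restriction is a positive convolution operator bounded on $\ell^2(N)$. As $N$ is amenable, $\sum_{g\in N}G(e,g)<\infty$, so $m$ has mass less than $1$.

An $m$-superharmonic function $h$ extends to $\Gamma$ by the formula $\sum_gF(x,g)h(g)$ for $x\notin N$. This sum is finite, because some path of positive weight goes from $N$ to $x$ without returning to $N$. The extension is superharmonic, and it is harmonic if $h$ is. By Proposition~\ref{key} with $x\in N$, \emph{the measure $m$ is tame}. We use the notation of Section~\ref{Snil} for $m$, and write $H_\nu$ and $H_u$ for the extensions of $h_\nu$ and $e^u$.

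\subsection{Convergence of Martin kernels}
Let $F^*(x,y)$ be the total weight of the paths from $x$ to $y$, of any length, in which no point after the first lies in $N$. Cutting paths at the first or the last visit to $N$ gives
\begin{align}
G(x,y)&=F^*(x,y)+\sum_{g\in N}F(x,g)G(g,y),\label{first}\\
G(x,y)&=\sum_{g\in N}G(x,g)F^*(g,y)\qquad\text{if }x\in N.\label{last}
\end{align}
Proposition~\ref{key} for $\check\mu$ says that every $\check\mu$-superharmonic $H$ satisfies
\begin{equation}\label{keycheck}
\sum_{g\in N}F^*(g,y)e^{\varepsilon d(g,\pi y)}H(g)\le CG(\pi y,y)H(\pi y).
\end{equation}
(For $y\in N$ this is trivial.)

\begin{prop}\label{fibre}
\begin{enumerate}
\item Every boundary point over $p$ has kernel $H_\nu$ for a unique probability measure $\nu$ on $S$. A sequence in $N$ converges for $\mu$ if and only if it converges for $m$.
\item The minimal points over $p$ are exactly the $H_u$, $u\in S$.
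\item If $\pi y_n$ converges for $m$ to a minimal point $u$, then $y_n$ converges to $H_u$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $y_n\to p$ with $K(\cdot,y_n)\to H$. Apply \eqref{keycheck} to $G(e,\cdot)$. By \eqref{harnack} and (P3), we get $F^*(g,y_n)=o(G(e,y_n))$ for each $g\in N$. The same holds with any $x\in\Gamma$ in place of $g$, since $F^*(x,\cdot)\le C_xF^*(g,\cdot)$ for some $g\in N$. Divide \eqref{first} by $G(e,y_n)$. By Proposition~\ref{key}, we can pass to the limit in the sum. We obtain
\[
H(x)=\sum_gF(x,g)H(g)\qquad\text{for all }x\in\Gamma.
\]
So $H$ is the extension of an $m$-harmonic function, and Lemma~\ref{margulis} applies.

(2) Each $u\in S$ is the limit of a sequence in $N$, so $H_u$ lies over $p$ by (1). Suppose that $H_u=H'+H''$ with $H',H''$ harmonic. We have $H'(x)\ge\sum_gF(x,g)H'(g)$, and likewise for $H''$. The sum of these inequalities is an equality, so both are equalities. Thus $H'$ is the extension of an $m$-harmonic function below $e^u$, and it is a multiple of $H_u$. Conversely, $H_\nu=\int H_u\,d\nu(u)$ is not minimal unless $\nu$ is a Dirac mass.

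(3) For $x\in N$ and large $n$, \eqref{ancona} and \eqref{harnack} give $K(x,y_n)\le CK(x,\pi y_n)$. So any limit point $H_\nu$ of $y_n$ satisfies $h_\nu\le Ce^u$, and $\nu=\delta_u$ by minimality.
\end{proof}

\subsection{Heisenberg cusps}
Suppose that $N$ is a lattice in the Heisenberg group. For $u\in S$, let
\[
\check H_u(y)=\sum_{g\in N}e^{-u(g)}F^*(g,y)
\]
be the $\check\mu$-harmonic extension of $e^{-u}$. For $y\in\Gamma$, let $\Psi(y)$ be the probability measure on $S$ proportional to $\check H_u(y)\sigma(du)$.

\begin{theorem}\label{cusp}
Let $y_n\to p$. If $\pi y_n$ is as in Theorem~\ref{heis}(2), then $y_n$ converges to $H_{U(\theta,t)}$. If the image of $\pi y_n$ in $V$ is bounded, then $K(\cdot,y_n)-H_{\Psi(y_n)}\to0$ pointwise. The fibre over $p$ is the closure of $\Psi(\Gamma)$ among probability measures on $S$.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{fibre}(3). For the second, we may assume that $y_n=c^{j_n}w_n$, where $\pi w_n=a$ is fixed and $|j_n|\to\infty$. For $x\in N$, \eqref{last} gives
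\[
\frac{G(x,y_n)}{f(c^{j_n})}=\sum_{g\in N}K(g^{-1}x,c^{j_n})F^*(g,w_n).
\]
By Theorem~\ref{heis}(1), $K(g^{-1}x,c^{j_n})\to\int e^{u(x)-u(g)}d\sigma(u)$. For fixed $g$, Harnack gives $F^*(g,w_n)=O(G(a,w_n))$. Apply \eqref{keycheck} to $G(x,c^{j_n}\,\cdot)/f(c^{j_n})$ and to $\check H_u$. It shows that the terms with $d(g,a)>R$ contribute $O(e^{-\varepsilon R}G(a,w_n))$, both to this sum and to the sum defining $\check H_u(w_n)$, uniformly in $n$ and $u$. Therefore
\[
\frac{G(x,y_n)}{f(c^{j_n})}=\int e^{u(x)}\check H_u(w_n)\,d\sigma(u)+o(G(a,w_n)).
\]
By \eqref{harnack}, $G(a,w_n)\le C\check H_u(w_n)$. Also $\check H_u(w_n)=\check H_u(y_n)$. Dividing by the same formula at $x=e$ proves the assertion on $N$, hence on $\Gamma$ by Proposition~\ref{fibre}(1).

In particular, $c^jw$ converges to $\Psi(w)$ for every $w\in\Gamma$. The Dirac masses are limits of the measures $\Psi(g)=\sigma_{\bar g}$, $g\in N$. Since the fibre is closed, the last assertion follows.
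\end{proof}

\section{Minimal Martin boundary and dependence on the measure}\label{Smin}

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{The minimal boundary.} Over a parabolic point, Proposition~\ref{fibre}(2) identifies the minimal points with $S$, a sphere of dimension $b(P)-1$.

Let $\xi$ be the point over a conical point $q$. Its kernel is harmonic, by Harnack and the moment assumption. Write it as an integral over the minimal boundary. Let $B\subset\partial_B\Gamma\setminus\{q\}$ be closed, and let $H_B$ be the part of the integral over $B$. Take a closed neighborhood $A_1$ of $B$ which does not contain $q$. By Theorem~\ref{ggpy}, $H_B\le K(\cdot,\xi)\le CG(\cdot,e)$ on $A_1$. Outside $A_1$, the same theorem bounds all the kernels over $B$ by $CG(\cdot,e)$. So $H_B\le CG(\cdot,e)$ everywhere. Applying $\mu^{*n}$ and letting $n\to\infty$ gives $H_B=0$. Hence the integral is carried by $\xi$, which is therefore minimal.

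\emph{The virtually abelian case.} Assume (a). The Ney--Spitzer theorem \cite{NS}, in the form of \cite[Section~3.3]{Dus}, applies to an admissible measure on $\Z^b$ when $\min\lambda<1$ and $D$ is a compact subset of the interior of $\{\lambda<\infty\}$. It states that a sequence going to infinity in the direction $\theta$ converges to $e^{u_\theta}$. Tame measures satisfy these hypotheses. By Proposition~\ref{fibre}(3), $y_n$ converges to $H_{u_\theta}$ whenever $\pi y_n$ goes to infinity in the direction $\theta$. These limits are distinct and minimal. With Theorem~\ref{ggpy}, this shows that the Martin compactification is the geometric one, and it proves (b) and (c).

\emph{The remaining case.} Assume that $N$ is non-abelian for some $P$. Then (b) fails by Propositions~\ref{nonmin} and~\ref{fibre}.

To disprove (c), let $\mu$ be symmetric and finitely supported. Choose generators $a_i\neq e$ of $N$ and representatives $t$ of $P/N$. Let $\mathcal B$ be the finite set of the elements $ta_i^{\pm1}t^{-1}$, and consider the polytope
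\[
Q=\{u\in V^*:u(b)\le1\text{ for all }b\in\mathcal B\}.
\]
Let $\nu_k$ be uniform on the elements $a_i^{\pm k}$, and put $\mu_k=(1-1/k)\mu+\nu_k/k$. Let $f_k$ and $D_k$ be associated with the measure induced by $\mu_k$ on $N$. We claim that $(k/\log k)D_k\to Q$.

For $b\in\mathcal B$ we have $f_k(b^k)\ge1/(Ck)$, and $f_k(e)\le C$. By \eqref{upper}, every $u\in D_k$ satisfies $ku(b)\le\log k+C$. This gives one inclusion.

For the other, fix $\beta\in(0,1)$, let $u\in(1-\beta)(\log k/k)Q$ and put $\varphi=u\circ\pi$. By (P1), $\varphi(xs)-\varphi(x)\le C\|u\|$ for $s\in\operatorname{supp}\mu$. Moreover,
\[
\varphi(xa_i^{\pm k})-\varphi(x)\le(1-\beta)\log k+C.
\]
Indeed, for $x\notin P$ this follows from (P2), and for $x\in Nt$ the left side equals $ku(ta_i^{\pm1}t^{-1})$. Summing over paths, we see that $f_k(g)e^{u(g)}$ is at most the Green function at $(e,g)$ of the measure $e^{C\|u\|}\mu+Ck^{-\beta}\nu_k$. This measure tends to $\mu$ in $\ell^1$, uniformly in $u$. So $f_k\le Ce^{-u}$ for large $k$. Proposition~\ref{shape} then gives $u(w)\le|w|_{D_k}$ for all $w\in V$, that is, $u\in D_k$. The claim follows.

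By Propositions~\ref{polytope} and~\ref{fibre}(1), $\mu$ and $\mu_k$ have different compactifications for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\Gamma=N\star\Z^2$ with $N=H_3(\Z)$. Let $\mu_0$ be uniform on the standard generators of the two factors and their inverses. Pick standard generators $a\in N$ and $b\in\Z^2$, and define $\mu_1$ in the same way after adding $(ab)^{\pm1}$.

The Bowditch boundary of $\Gamma$ is totally disconnected. So the connected components of the Martin boundary are those of the fibres. The fibres are points, circles (for the conjugates of $\Z^2$), and translates of the fibre over the fixed point $p$ of $N$.

Let $\pi w=e$. A path to $w$ can leave $N$ for the last time only from $e$ or, for $\mu_1$, from $a^{-1}$ by the step $ab$. Put $t(w)=F^*(a^{-1},w)/F^*(e,w)$. Replacing the first step $ab$ by $b$ shows that $t(w)\le1$. Let $T\subset[0,1]$ be the closure of the set of values of $t$. For $g\in N$ we have $\Psi(gw)=\sigma_{\bar g,t(w)}$, where $\sigma_{v,t}$ is the probability measure proportional to
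\[
e^{-u(v)}(1+te^{u(a)})\,\sigma(du).
\]

These measures are pairwise distinct. Indeed, suppose $\sigma_{v,t}=\sigma_{v',t'}$. Then $u(v-v')$ is a function of $u(a)$ on $S$. A line on which $u(a)$ is constant can meet $S$ twice, so $v-v'=k\bar a$ with $k\in\Z$. Thus $1+tX$ and $X^k(1+t'X)$ are proportional for $X$ in an interval, which forces $k=0$ and $t=t'$.

As $v\to\infty$, the measures $\sigma_{v,t}$ accumulate only on Dirac masses. By Theorem~\ref{cusp}, the fibre over $p$ is therefore the disjoint union of the circle $S$ and of copies of $T$ indexed by $\Lambda$, each open and closed in the fibre. For $\mu_0$ we have $T=\{0\}$. So every component of the Martin boundary of $\mu_0$ is a point or a circle.

For $\mu_1$, formula \eqref{last} gives
\[
K(a^{-1},w)=\frac{G(a^{-1},e)+t(w)G(e,e)}{G(e,e)+t(w)G(e,a^{-1})}.
\]
This is a strictly increasing continuous function of $t(w)$, since $G(a^{-1},e)G(e,a^{-1})<G(e,e)^2$ by transience. Now let $w\in\Z^2$ converge to a point $u'$ of the circle associated with $\Z^2$. A path from $a^{-1}$ first enters $\Z^2$ at $e$ or at $b$. By Proposition~\ref{fibre} for this factor, $K(a^{-1},w)$ tends to $\alpha+\beta e^{u'(b)}$, where $\alpha$ and $\beta>0$ do not depend on $u'$. These limits fill a nondegenerate interval, so $T$ contains one. Hence the Martin boundary of $\mu_1$ has a component homeomorphic to $[0,1]$, and it is not homeomorphic to the Martin boundary of $\mu_0$.
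\end{proof}

\end{document}
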